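\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theta}{\vartheta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\inte}{int}

\begin{document}

\begin{frontmatter}
\title{Soft sheaves and commuting congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gehrke and van Gool classifies the soft sheaf representations of an
algebra over a stably compact space by frame homomorphisms into the congruence
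lattice whose values commute pairwise. We give a short, self-contained proof. We
first classify all sheaves in which every germ comes from an element of the algebra.
We then show that, in such a sheaf, all sections over compact saturated sets come
from the algebra exactly when its elements can be glued two at a time. The proof
does not call on the Chinese Remainder Theorem, the Hofmann--Mislove Theorem, or a
reconstruction of the sheaf from its sections over compact sets.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A sheaf representation presents an algebra as the continuous sections of a family of
algebras varying over a space. The method passed from rings to universal algebra
around 1970, and Wolf \cite{Wolf} showed that a distributive lattice of commuting
congruences is enough to produce such a representation; see \cite{Keimel} for the
history. Gehrke and van Gool \cite[Thm.~3.10]{GvG} turned this sufficient condition
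into a classification: \emph{up to isomorphism, the soft sheaf representations of an
algebra $A$ over a stably compact space correspond to the frame homomorphisms from
the dual frame of the space to $\Con A$ whose values commute pairwise}. The purpose
of this paper is to give a simpler proof of their theorem (Theorem~\ref{thm:main}).

We know of two earlier proofs. The one in \cite{GvG} builds an \'etale space by hand
and computes its global sections with the Chinese Remainder Theorem. It obtains
softness by repeating the construction for a quotient of $A$ over each compact
saturated subspace, and uniqueness by writing the sections over an open set as an
inverse limit of sections over compact sets. Abbadini and Reggio \cite{AR} prove a
more general, point-free theorem for Barr-exact categories. They classify soft
\emph{$\K$-sheaves}, which are defined on compact sets, and then use domain theory to
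establish an equivalence between $\K$-sheaves and ordinary sheaves. We do not aim at
their generality.

Our proof divides the problem differently. We first set softness and commutation
aside and consider every sheaf whose germs all come from $A$. Such a sheaf is
determined by its germs, so uniqueness is immediate, and existence is a single
sheafification (Proposition~\ref{prop:generated}). We then fix the sheaf and a
section $s$, and observe that commutation makes the compact saturated sets on which
$s$ comes from $A$ closed under finite unions (Proposition~\ref{prop:glue}). This one
observation gives both the representation and its softness. As a result, we need no
inverse limits, no passage to subspaces and quotient algebras, and no second notion
of sheaf.

The individual steps have precedents. Sheaves built from congruences with open
equalizers are classical \cite{Davey}. The finite subcover argument in
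Proposition~\ref{prop:generated} and the idea of deriving commutation by pasting two
sections are those of \cite[Lem.~3.7, Prop.~3.5]{GvG}. Extending a section one piece
at a time is the usual way to show that softness is a local property
\cite[Sec.~II.3.4]{God}, and the same induction underlies the Chinese Remainder
Theorem. A gluing condition for two compact sets is central to \cite[Sec.~3]{AR},
where preservation of the different meets and joins is also analysed separately. Our
contribution is the route through Propositions~\ref{prop:generated}
and~\ref{prop:glue}, which makes the rest of the earlier apparatus unnecessary.

Section~\ref{sec:scs} contains the one topological lemma that we use.
Section~\ref{sec:main} contains the proof of the theorem. In Section~\ref{sec:direct},
which is not needed for that proof, the same two propositions are applied to direct
images.

\section{Stably compact spaces}\label{sec:scs}

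Let $(Y,\pi,\leq)$ be a \emph{compact ordered space}: $\pi$ is a compact Hausdorff
topology and $\leq$ is a partial order that is closed in $Y\times Y$. The $\pi$-open
up-sets form a topology on $Y$, as do the $\pi$-open down-sets; the resulting spaces
are denoted $Y^\uparrow$ and $Y^\downarrow$. The \emph{stably compact spaces} are the
spaces of the form $Y^\uparrow$; see \cite[Sec.~VI-6]{GHK} or \cite{Lawson}.

Topological terms refer to $Y^\uparrow$ unless $\pi$ is mentioned. A set is
\emph{saturated} if it is an intersection of open sets. We write $\K=\K Y^\uparrow$
for the set of compact saturated sets, ordered by inclusion, and $\N_y$ for the set of
those $N\in\K$ that have the point $y$ in their interior. Filtered families are
non-empty. The following facts are standard and go back to Nachbin \cite{Nachbin}; we
prove them so that the argument can be checked from the definitions.

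\begin{lemma}\label{lem:top}
Let $Y$ be a compact ordered space and $y\in Y$.
\begin{enumerate}
\item The members of $\K$ are the $\pi$-closed up-sets. In particular, $\K$ contains
$\up y$ and is closed under finite unions and arbitrary intersections.
\item An open set that contains the intersection of a filtered family in $\K$
contains a member of the family.
\item The family $\N_y$ is filtered, has intersection $\up y$, and is a neighborhood
base at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is $\pi$-closed, then so are $\up C$ and $\dn C$, being projections of compact
subsets of $Y\times Y$. Hence each $Y\setminus\dn z$ is open, the saturated sets are
the up-sets, and every $\pi$-closed up-set belongs to $\K$. Suppose that $y\nleq z$.
By normality of $\pi$, there is a $\pi$-open $W\supseteq\up y$ whose $\pi$-closure $C$
misses $\dn z$. Then $y\in Y\setminus\dn(Y\setminus W)\subseteq\up C$, so
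\begin{equation}\label{eq:sep}
\text{some $\pi$-closed up-set is a neighborhood of $y$ and omits $z$.}
\end{equation}
If $K\in\K$ and $z\notin K$, then finitely many such neighborhoods cover $K$. Thus $K$
is an intersection of $\pi$-closed sets, which proves item~1. Item~2 follows from
item~1 and the compactness of $\pi$. The three claims of item~3 follow from item~1,
from \eqref{eq:sep}, and from item~2, respectively.
\end{proof}

By item~1, complementation is an isomorphism from $\K^\op$ to the frame
$\Omega Y^\downarrow$ of open sets of $Y^\downarrow$. Finite meets in $\K^\op$ are
unions, and joins are intersections.

\section{Sheaves and congruences}\label{sec:main}

Fix a compact ordered space $Y$, a variety $\V$ of finitary algebras, and a non-empty
algebra $A$ in $\V$. All sheaves in this section are sheaves of $\V$-algebras over
$Y^\uparrow$.

We use only the basic description of sheaves by germs \cite[Secs.~II.5--II.7]{MM}. The
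germs of a presheaf $P$ form an \'etale space $E\to Y^\uparrow$, whose stalk at $y$ is
the algebra $\varinjlim_{U\ni y}PU$. The continuous sections of $E$ over open sets
form the \emph{sheaf associated with} $P$, which has the same germs as $P$. If $P$ is
already a sheaf, this construction returns $P$. Continuous sections over open sets
have open images, and two continuous sections over any subset $S\subseteq Y$ agree on
a relatively open subset of $S$. We write $\Gamma S$ for the algebra of continuous
sections over $S$. A sheaf is \emph{soft} if the restriction $\Gamma Y\to\Gamma K$ is
surjective for every $K\in\K$.

\begin{definition}\label{def:under}
A \emph{sheaf under $A$} is a sheaf $F$ together with a homomorphism $A\to FY$,
written $a\mapsto s_a$. Isomorphisms of sheaves under $A$ are required to commute with
these homomorphisms. We say that $F$ is a \emph{sheaf representation} of $A$ if
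$a\mapsto s_a$ is an isomorphism, and that $F$ is \emph{generated by $A$} if every
point of its \'etale space has the form $s_a(y)$.
\end{definition}

For a sheaf $F$ under $A$, the set $\|a=b\|:=\{y\mid s_a(y)=s_b(y)\}$ is open. For
$K\in\K$, let $\rho_K\colon A\to\Gamma K$ be the homomorphism $a\mapsto s_a|_K$, and
let
\[
\theta_F(K):=\ker\rho_K=\{(a,b)\in A^2\mid K\subseteq\|a=b\|\}.
\]
As open sets are up-sets, $\theta_F(\up y)$ is the kernel of $a\mapsto s_a(y)$.

We now spell out the other side of the correspondence. A map
$\theta\colon\K^\op\to\Con A$ is a \emph{preframe homomorphism} if it preserves finite
meets and directed joins, that is, if
\begin{align}
&\theta(\emptyset)=A^2,\qquad \theta(K\cup L)=\theta(K)\cap\theta(L),
  \tag{P1}\label{P1}\\
&\theta\Bigl(\bigcap\mathcal D\Bigr)=\bigcup_{K\in\mathcal D}\theta(K)
  \quad\text{for every filtered }\mathcal D\subseteq\K. \tag{P2}\label{P2}
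\end{align}
Such a map reverses inclusions. It is a \emph{frame homomorphism} if it preserves all
joins, in which case its image is a subframe of $\Con A$. Every join is a directed
join of finite joins, and two congruences commute if and only if their join is their
composite. Therefore the frame homomorphisms whose values commute pairwise are exactly
the preframe homomorphisms that satisfy
\begin{align}
&\theta(Y)=\Delta_A, \tag{C1}\label{C1}\\
&\theta(K\cap L)=\theta(K)\circ\theta(L)\quad\text{for all }K,L\in\K.
  \tag{C2}\label{C2}
\end{align}
The next two propositions explain the conditions (P) and (C) in turn.

\begin{proposition}\label{prop:generated}
Sheaves generated by $A$ correspond bijectively, up to isomorphism, to preframe
homomorphisms $\K^\op\to\Con A$, by way of $F\mapsto\theta_F$.
\end{proposition}

\begin{proof}
The map $\theta_F$ depends only on the isomorphism class of $F$. It satisfies
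\eqref{P1} by definition, and \eqref{P2} by Lemma~\ref{lem:top}.2, since $\|a=b\|$ is
open.

\emph{Uniqueness.} If $F$ is generated by $A$, then its stalk at $y$ is
$A/\theta_F(\up y)$. Its \'etale space is covered by the open sets $s_a[Y]$, so the
sets $s_a[U]$, for $a\in A$ and $U$ open, form a basis. Hence, if $F'$ is also
generated by $A$ and $\theta_F=\theta_{F'}$, then $s_a(y)\mapsto s'_a(y)$ is a
well-defined homeomorphism of \'etale spaces that is an isomorphism on each stalk and
sends $s_a$ to $s'_a$.

\emph{Existence.} Let $\theta$ be a preframe homomorphism. For $U$ open, let $U^*$ be
the least member of $\K$ containing $U$. The algebras $A/\theta(U^*)$, with the
quotient maps between them, form a presheaf. Let $F$ be the associated sheaf, and let
$s_a(y)$ be the germ at $y$ of the class of $a$. Then $F$ is generated by $A$. The sets
$U^*$ with $y\in U$ belong to $\N_y$, and each $N\in\N_y$ contains one of them, namely
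$(\inte N)^*$. Thus, by \eqref{P2} and Lemma~\ref{lem:top}.3,
\[
s_a(y)=s_b(y)\iff (a,b)\in\bigcup_{N\in\N_y}\theta(N)=\theta(\up y).
\]
If $(a,b)\in\theta(K)$, then $(a,b)\in\theta(\up y)$ for all $y\in K$, so
$K\subseteq\|a=b\|$. Conversely, if $K\subseteq\|a=b\|$, then each point of $K$ has a
neighborhood $N\in\K$ with $(a,b)\in\theta(N)$. Finitely many of these cover $K$, so
$(a,b)\in\theta(K)$ by \eqref{P1}. Hence $\theta_F=\theta$.
\end{proof}

\begin{proposition}\label{prop:glue}
For a sheaf $F$ generated by $A$, the following are equivalent:
\begin{enumerate}
\item $\rho_K\colon A\to\Gamma K$ is surjective for every $K\in\K$;
\item $\theta_F$ satisfies \eqref{C2}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (2). The inclusion $\supseteq$ in \eqref{C2} is clear. Let
$(a,b)\in\theta_F(K\cap L)$, and let $s$ be the function on $K\cup L$ that equals $s_a$
on $K$ and $s_b$ on $L$. Let $y\in K$. The filtered family $(N\cap L)_{N\in\N_y}$ has
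intersection $\up y\cap L\subseteq K\cap L\subseteq\|a=b\|$. By Lemma~\ref{lem:top}.2,
some $N\in\N_y$ satisfies $N\cap L\subseteq\|a=b\|$. Then $s=s_a$ on $N\cap(K\cup L)$,
so $s$ is continuous at $y$. By symmetry, $s$ is also continuous at the points of $L$.
Now (1) gives $c\in A$ with $s=\rho_{K\cup L}(c)$, and $(a,c)\in\theta_F(K)$,
$(c,b)\in\theta_F(L)$.

(2) $\Rightarrow$ (1). Let $s\in\Gamma K$. Call a compact saturated set $L\subseteq K$
\emph{good} if $s=s_a$ on $L$ for some $a\in A$. The empty set is good, since
$A\neq\emptyset$. Suppose that $s=s_a$ on $L$ and $s=s_b$ on $M$. Then
$(a,b)\in\theta_F(L\cap M)$, so (2) gives $c$ with $s_c=s_a$ on $L$ and $s_c=s_b$ on
$M$. Thus finite unions of good sets are good. For each $y\in K$, the section $s$ agrees
with some $s_a$ at $y$, and therefore on a neighborhood of $y$ in $K$. So $N\cap K$ is
good for some $N\in\N_y$, by Lemma~\ref{lem:top}.3. Finitely many of these sets cover
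$K$, and hence $K$ is good.
\end{proof}

The theorem of Gehrke and van Gool follows at once.

\begin{theorem}\label{thm:main}
The map $F\mapsto\theta_F$ puts the isomorphism classes of soft sheaf representations
of $A$ over $Y^\uparrow$ in bijection with the frame homomorphisms
$(\K Y^\uparrow)^\op\to\Con A$ whose values commute pairwise.
\end{theorem}

\begin{proof}
A sheaf $F$ under $A$ is a soft sheaf representation if and only if $\rho_Y$ is
injective and $\rho_K$ is surjective for every $K\in\K$, including $K=Y$. In that case
$F$ is generated by $A$: a germ at $y$ is the value of a section over an open
neighborhood of $y$, and this section restricts to $\up y\in\K$. Injectivity of
$\rho_Y$ is \eqref{C1}. By Proposition~\ref{prop:glue}, the soft sheaf representations
are therefore exactly the sheaves generated by $A$ for which $\theta_F$ satisfies
\eqref{C1} and \eqref{C2}. Now restrict the bijection of
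Proposition~\ref{prop:generated}.
\end{proof}

Taking complements gives the form of the theorem stated in \cite[Cor.~3.11]{GvG}.

\begin{corollary}
Soft sheaf representations of $A$ over $Y^\uparrow$ are classified, up to isomorphism,
by the frame homomorphisms $\Omega Y^\downarrow\to\Con A$ whose values commute
pairwise. The homomorphism attached to $F$ is $U\mapsto\theta_F(Y\setminus U)$.
\end{corollary}

\begin{remark}
Two of our conventions are implicit in \cite{GvG}, and the statement requires both.
First, the isomorphism $A\cong FY$ is part of a representation, because $\theta_F$
depends on it. Second, $A$ is non-empty. An empty algebra admits exactly one map
$\K^\op\to\Con A$, but it has no soft representation, since the section over
$\emptyset$ cannot be extended. (A variant of the definitions that accommodates empty
algebras is given in \cite[Sec.~3]{AR}.)
\end{remark}

\section{Direct image sheaves}\label{sec:direct}

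Inverse limits are used a second time in \cite{GvG}, to describe direct images. They
can be avoided there too.

\begin{theorem}[{\cite[Thm.~4.1]{GvG}}]
Let $f\colon X\to Y$ be a continuous order-preserving map of compact ordered spaces,
and let $F$ be a soft sheaf representation of $A$ over $X^\uparrow$. Then the direct
image $G$, given by $GU:=F(f^{-1}U)$, is a soft sheaf representation of $A$ over
$Y^\uparrow$, and $\theta_G(K)=\theta_F(f^{-1}K)$ for all $K\in\K Y^\uparrow$.
\end{theorem}

\begin{proof}
We have $GY=FX\cong A$. By Lemma~\ref{lem:top}.1, $f^{-1}$ maps $\K Y^\uparrow$ into
$\K X^\uparrow$. It preserves unions and intersections, so
$\theta:=\theta_F\circ f^{-1}$ satisfies \eqref{P1}, \eqref{P2} and \eqref{C2}.

Given $t\in GU$ and $y\in U$, choose $N\in\N_y$ inside $U$. Since $F$ is a soft
representation, $t$ agrees with some $s_a$ on $f^{-1}N$, so $t$ and $a$ have the same
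germ at $y$ in $G$. Thus $G$ is generated by $A$. Two elements $a,b\in A$ have the same
germ at $y$ in $G$ if and only if $s_a=s_b$ on $f^{-1}N$ for some $N\in\N_y$, that is,
if and only if $(a,b)\in\theta(\up y)$. Hence $\theta_G(\up y)=\theta(\up y)$ for all
$y$. By Proposition~\ref{prop:generated}, the value of any preframe homomorphism at $K$
is the intersection of its values at the sets $\up y$ with $y\in K$. So
$\theta_G=\theta$, and $G$ is soft by Proposition~\ref{prop:glue}.
\end{proof}

\end{document}
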